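# Groupoid-syntaxes with universes, large elimination and arbitrary term equations are sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altenkirch, Kaposi and Xie proved in homotopy type theory that the groupoid-truncated syntax of a type theory with Π-types and a base family is a set. They left open universes, large elimination, a universe of propositions, and general generating data. We prove a coherence theorem covering all four. It allows arbitrary finitary type formers, hierarchies of Tarski universes with judgemental decoding, and non-recursive large eliminators. It places no restriction on term constructors or term equations. The proof is constructive and never normalises a term. Counterexamples show that the compatibility law for universe lifts cannot be omitted and that recursive large elimination cannot be allowed in this generality.

## 1. Introduction

In homotopy type theory (HoTT), the intrinsic syntax of a type theory is usually set-truncated. Its recursor then does not apply to models whose types form a proper groupoid, such as the standard model in sets. The *groupoid-syntax* truncates types only to groupoids and adds coherence 2-paths. The coherence problem asks whether its types nevertheless form a set. If they do, the ordinary syntax can be interpreted in every groupoid-level model.

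### Previous results

The best result I know of for this problem inside HoTT is due to Altenkirch, Kaposi and Xie [1, §4]: the groupoid-syntax with Π-types and an uninterpreted base family is a set. That theory has no type equations apart from substitution laws. In [1, §6] they list the following as open:

- a universe of propositions with propositional extensionality;
- universes, "even a minimal one such as a universe of Booleans with large eliminations", which they suggest might require term normalisation;
- multiple universes;
- generating data that refer to the structure being generated.

Also in HoTT, Najmaei and van der Weide [11] obtain strict models by restricting a pseudomodel to a universe.

In set-theoretic foundations there are Curien's coherence theorem by rewriting [4] and the strictification theorems of [5, 9, 15]. There are also ∞-categorical coherence theorems for particular theories:

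- Nguyen and Uemura [13] treat unit, Σ- and intensional identity types.
- Uemura [18] gives a method based on term normalisation and carries it out for Π-types.
- Petrowitsch [14, Theorem 5.16] treats HoTT with a cumulative hierarchy of univalent universes, assuming inaccessible cardinals.

These ∞-categorical theorems allow higher homotopy in terms, which we do not. They are not internal to HoTT and do not cover arbitrary term equations.

### New results

**Main theorem** (stated precisely as Theorem 7). *Consider a groupoid-syntax with*

1. *arbitrary finitary type formers;*
2. *arbitrary constructors and equations for terms and substitutions;*
3. *a directed hierarchy of Tarski universes, with coherent lifts and judgemental decoding equations;*
4. *non-recursive large eliminators, such as those for Booleans and sums.*

*Then its types and contexts form sets, and it is isomorphic to the set-truncated syntax. Items 3 and 4 are optional. Without item 4, non-cumulative hierarchies are also allowed.*

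The theorem of [1] is a special case without items 3 and 4. Item 2 admits equality reflection, propositional extensionality, fixed-point operators and any axioms. The universes may be impredicative or contain their own codes. So the theories covered need not be normalising, decidable or consistent.

The obvious approach to universes is to rewrite $\mathsf{El}(\pi(a,b))$ to $\Pi(\mathsf{El}\,a,\mathsf{El}\,b)$. This needs injectivity and well-foundedness of code constructors, both of which can fail under item 2. We rewrite in the opposite direction, and regard all codes, modulo lifting, as atoms. This system terminates and is confluent whatever the terms are. A general criterion (Theorem 3) then gives coherence.

Our type expressions generalise the α-normal forms of [1]. Deriving coherence from convergent rewriting goes back to Mac Lane and to Squier [16], and was developed in HoTT by Kraus and von Raumer [8]. The reversed orientation is close in spirit to viewing a universe as a class of small types; compare [17].

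**Metatheory.** We work in HoTT [19] with inductive families, set quotients and the higher inductive-inductive type (HIIT) under study, which has the induction principle of [6]. The coherence proof uses neither excluded middle, choice nor resizing. In propositions, "there is" and "or" are truncated. We write $e\bullet e'$ for path concatenation and $e_*$ for transport. The proofs have not been machine-checked.

## 2. Groupoid-syntaxes

### 2.1 The category of types

We start from the substitution calculus of [1, §3]. Its sorts are $\mathsf{Con}$, $\mathsf{Sub}(\Delta,\Gamma)$, $\mathsf{Ty}(\Gamma)$ and $\mathsf{Tm}(\Gamma,A)$. Contexts are generated by $\diamond$ and $\Gamma\triangleright A$. Together with substitutions they form a category $\mathcal C$. There are instantiation operations, lifting $\gamma^+$, weakening $\mathsf p$, the variable $\mathsf q$ and single substitution $\langle a\rangle$, with their usual laws.

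The sorts $\mathsf{Sub}$ and $\mathsf{Tm}$ are set-truncated. The only constructors of this calculus that land in $\mathsf{Ty}$ or its path types are groupoid truncation and
$$A[\gamma],\qquad [\circ]:A[\gamma\circ\delta]=A[\gamma][\delta],\qquad [\mathsf{id}]:A[\mathsf{id}]=A .$$

Let $\mathcal E$ have as objects the pairs $(\Gamma,A)$, usually written $A$. An arrow $B\to A$ is a pair $(\gamma,e)$ with $e:B=A[\gamma]$. These pairs form a set. Identity and composition are
$$(\mathsf{id},[\mathsf{id}]^{-1}),\qquad (\gamma,e)\circ(\delta,e')=(\gamma\circ\delta,\ e'\bullet e[\delta]\bullet[\circ]^{-1}).$$
Write $\bar\gamma=(\gamma,\mathsf{refl}):A[\gamma]\to A$.

Associativity and the unit laws of $\mathcal E$ amount to the pentagon and triangle laws of a groupoid category with families. Our coherence proof never uses them. Accordingly, a *category* will mean only objects, hom-sets, identities and composition, and a functor preserves identities and composition. The results thus apply whether the pentagon and triangles are constructors or, as in the groupoid-syntax of [1], are omitted.

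A *presheaf* $N$ is a family of **sets** with restriction maps satisfying $n\cdot\mathrm{id}=n$ and $n\cdot(f\circ g)=(n\cdot f)\cdot g$. For a presheaf on $\mathcal E$, put $n[\gamma]=n\cdot\bar\gamma$. Path induction gives
$$n\cdot(\gamma,e)=(e^{-1})_*(n[\gamma]).\tag{1}$$
The laws of the substitution calculus make $\mathsf{Tm}$ a presheaf on $\mathcal E$ and $\triangleright$ a functor $\mathcal E\to\mathcal C$.

### 2.2 Arities and type formers

An *arity* is a category $\mathcal A$ over $\mathcal C$, obtained from $\mathcal C$ by finitely many steps of the following two kinds.

- **Type argument.** Choose a functor $H:\mathcal A\to\mathcal C$. The new objects are pairs $(\xi,A)$ with $A:\mathsf{Ty}(H\xi)$. An arrow $(\xi',A')\to(\xi,A)$ is a pair of $u:\xi'\to\xi$ and $e:A'=A[Hu]$. Identities and composition are those making $(u,e)\mapsto u$ and $(u,e)\mapsto(Hu,e)$ functors.
- **Set argument.** Choose a presheaf on $\mathcal A$ and pass to its category of elements. Its values may be sets of terms, sets of substitutions, or a fixed set.

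The functors and presheaves may be written using any earlier constructors.

An object $\xi$ over $\Gamma$ is thus a list of arguments. Its type arguments define functors $a_1,\dots,a_k:\mathcal A\to\mathcal E$. For example, the arity of Π is $(A:\mathsf{Ty}(\Gamma),\,B:\mathsf{Ty}(\Gamma\triangleright A))$. A generating type over any previously defined context $\Delta_0$ has arity $(\sigma:\mathsf{Sub}(\Gamma,\Delta_0))$.

Let $\mathrm{In}(x)=\sum_y\mathrm{Hom}(y,x)$. Each step above adds a contractible singleton type to $\mathrm{In}$. Hence $\mathrm{In}(\xi)\to\mathrm{In}(\Gamma)$ is an equivalence. The same holds for objects of $\mathcal E$. We write $\bar\gamma:\xi[\gamma]\to\xi$ for the lift of $\gamma$ whose path components are $\mathsf{refl}$. The type arguments of $\xi[\gamma]$ have the form $(a_j\xi)[\gamma_j]$, and $a_j\bar\gamma=\overline{\gamma_j}$.

A *type former* $F$ of arity $\mathcal A$ consists of:

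- a point constructor $F\xi:\mathsf{Ty}(\Gamma)$;
- a path constructor $F[]:(F\xi)[\gamma]=F(\xi[\gamma])$;
- two 2-path constructors saying that $\bar\gamma\mapsto(\gamma,F[]^{-1})$ defines a functor $F:\mathcal A\to\mathcal E$.

By uniqueness of lifts, this assignment defines $F$ on all arrows, and it suffices to impose functoriality for identities and composites $\bar\gamma\circ\bar\delta$. For $\mathsf U$, $\mathsf{El}$ and Π, these are the six coherence constructors of [1].

The map $\mathrm{In}(\xi)\to\mathrm{In}(F\xi)$ commutes with the equivalences to $\mathrm{In}(\Gamma)$, so it is an equivalence. This gives the following principle.

> **Lifting principle.** To define or prove something for all arrows into $F\xi$, it suffices to treat the arrows $Fu$ with $u:\xi'\to\xi$.

**Definition 1.** A *groupoid-syntax* is a HIIT extending the substitution calculus by the following, in any well-formed order:

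1. type formers;
2. *type equations*: path constructors $l=r$ in $\mathsf{Ty}$, whose sides are built from finitely many type variables by formers and instantiation, with arbitrary terms and substitutions as the other arguments;
3. arbitrary higher path constructors in $\mathsf{Ty}$;
4. arbitrary point and path constructors in $\mathsf{Sub}$ and $\mathsf{Tm}$.

Constructors may come in set-indexed families. The corresponding *set-syntax* also has a constructor truncating $\mathsf{Ty}$ to a set, which makes all higher path constructors in $\mathsf{Ty}$ redundant.

A term rule may need transports along type paths to be well typed. Any choice of those paths is allowed.

### 2.3 Induction on types

Fix a groupoid-syntax. A *type algebra* is a presheaf $N$ on $\mathcal E$ with an operation
$$F^N(\xi;-):\prod_jN(a_j\xi)\to N(F\xi)$$
for each former, such that for all $u:\xi'\to\xi$,
$$F^N(\xi;\vec n)\cdot Fu=F^N\big(\xi';(n_j\cdot a_ju)_j\big).\tag{2}$$

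Given a type equation $e:l=r$ and elements of $N$ over its type variables, the two sides evaluate to $l^N\in N(l)$ and $r^N\in N(r)$. We say that $N$ *satisfies* the equation if always $e_*l^N=r^N$.

**Lemma 2.** *A type algebra satisfying all type equations has a section $s:\prod_{\Gamma,A}N(\Gamma,A)$.*

*Proof.* Use HIIT induction with motive $N$ for $\mathsf{Ty}$ and the unit type for the other three sorts.

Every constructor of the other sorts has a method, since the target of that method is contractible. The same holds for every constructor of dimension at least two in $\mathsf{Ty}$, including truncation, because $N$ is a family of sets.

Interpret instantiation by $n[\gamma]$ and each former by $F^N$. By (1), the presheaf laws give
$$[\mathsf{id}]_*(n[\mathsf{id}])=n,\qquad [\circ]_*(n[\gamma\circ\delta])=n[\gamma][\delta].$$
Equation (2) at $u=\bar\gamma$ gives
$$F[]_*\big(F^N(\xi;\vec n)[\gamma]\big)=F^N\big(\xi[\gamma];(n_j[\gamma_j])_j\big).$$
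These are the methods for $[\mathsf{id}]$, $[\circ]$ and $F[]$. The methods for the type equations exist by hypothesis. ∎

This is our only induction on the syntax in proving that types form a set. It is the reason the term part can be arbitrary.

## 3. A coherence criterion

Call a presheaf $N$ on $\mathcal E$ *rigid* if $\sum_{A:\mathsf{Ty}(\Gamma)}N(\Gamma,A)$ is a set for every $\Gamma$. Since the fibres are sets, this is equivalent to the following condition: for $g:A=A$ and $n\in N(A)$, if $g_*n=n$ then $g=\mathsf{refl}$.

**Theorem 3.** *Let $T$ be a rigid type algebra with a proposition-valued relation $\to$ on each $T(A)$. Let $\sim$ be the equivalence relation it generates. Suppose that:*

- **(R1)** *$\to$ is preserved by restriction and by each argument of each operation;*
- **(R2)** *$\to$ terminates, meaning that its converse is well-founded;*
- **(R3)** *$\to$ is locally confluent;*
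- **(R4)** *$e_*l^T\sim r^T$ for every instance of every type equation $e:l=r$.*

*Then every $\mathsf{Ty}(\Gamma)$ is a set.*

*Proof.* Let $N(A)$ be the set quotient $T(A)/{\sim}$. By (R1) and finiteness of arities, restriction and the operations descend to $N$. Their laws are propositions and can be checked on representatives. So $N$ is a type algebra. It satisfies the type equations by (R4), and Lemma 2 gives a section $s$.

Let $g:A=A$. The goal $g=\mathsf{refl}$ is a proposition, because $\mathsf{Ty}(\Gamma)$ is a groupoid. We may therefore pick a representative $t$ of $s(A)$. Dependent application of $s$ to $g$ gives $g_*s(A)=s(A)$. Since quotients are effective, $g_*t\sim t$.

It remains to prove, for all $t\in T(A)$,
$$g_*t\sim t\ \Longrightarrow\ g=\mathsf{refl}.$$
We use well-founded induction on $t$. Newman's lemma [12] says that a terminating, locally confluent relation is confluent, and its usual proof by well-founded induction is constructive. So $t$ and $g_*t$ have a common reduct.

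If both reduction sequences are empty, then $g_*t=t$, and rigidity applies.

Otherwise $t$ or $g_*t$ admits a step. Transport preserves $\to$, so in either case there is a step $t\to t'$. Then
$$g_*t'\sim g_*t\sim t\sim t',$$
and the induction hypothesis for $t'$ applies. ∎

The next lemma supplies rigid presheaves. Given a rigid presheaf $L$ and a set $\mathfrak F$ of formers, define the inductive family $T$ of *expressions* by
$$\frac{x\in L(A)}{\mathsf{leaf}(x)\in T(A)}\qquad\qquad\frac{F\in\mathfrak F\qquad t_j\in T(a_j\xi)\ \text{ for all } j}{F(\xi;\vec t\,)\in T(F\xi)} .$$
Expressions of the second kind are *nodes*. The *size* of an expression is its number of nodes, so leaves have size zero.

**Lemma 4.** *$T$ is a rigid presheaf. The map $\mathsf{leaf}$ is natural and injective, nodes satisfy (2), and restriction preserves size.*

*Proof.* Unfolding the inductive family exhibits $L(A)$ as a summand of $T(A)$, so $\mathsf{leaf}$ is injective. Summing over $A$ gives
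$$\sum_A T(\Gamma,A)\ \simeq\ \sum_A L(\Gamma,A)\ +\ \sum_{F\in\mathfrak F}\ \sum_{\xi\text{ over }\Gamma}\ \prod_jT(a_j\xi).$$

Let $X_h(\Gamma)$ be the subtype of the left side consisting of expressions of size at most $h$. We show by induction on $h$ that it is a set for all $\Gamma$. For $h=0$ this is rigidity of $L$. The type $X_{h+1}(\Gamma)$ embeds in
$$X_0(\Gamma)+\sum_F\sum_\xi\prod_jT_{\le h}(a_j\xi).$$
In the second summand, move each factor $T_{\le h}(a_j\xi)$ directly after the $j$-th type argument of $\xi$. The result is an iterated Σ-type. Each component is $\mathfrak F$, a set argument, or a type $X_h(\Delta)$ with $\Delta$ depending on earlier components. All of these are sets, so $X_{h+1}(\Gamma)$ is a set.

The type $\sum_AT(\Gamma,A)$ is the sum over $h:\mathbb N$ of its parts of size exactly $h$, so it is a set. Each $T(\Gamma,A)$ is a fibre of a map from a set to a groupoid, so it too is a set.

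Define restriction by recursion on expressions, using the lifting principle for nodes:
$$\mathsf{leaf}(x)\cdot f=\mathsf{leaf}(x\cdot f),\qquad F(\xi;\vec t\,)\cdot Fu=F\big(\xi';(t_j\cdot a_ju)_j\big).$$
It preserves size by induction.

The presheaf laws hold at leaves because they hold in $L$. For the composition law at a node, two uses of the lifting principle reduce to arrows $Fu$ and $Fv$, with $u:\xi'\to\xi$ and $v:\xi''\to\xi'$. The induction hypothesis and functoriality of $a_j$ and $F$ give
$$\big(F(\xi;\vec t\,)\cdot Fu\big)\cdot Fv=F\big(\xi'';(t_j\cdot a_j(u\circ v))_j\big)=F(\xi;\vec t\,)\cdot(Fu\circ Fv).$$
The identity law follows in the same way from $F(\mathrm{id})=\mathrm{id}$ and $a_j(\mathrm{id})=\mathrm{id}$. ∎

Take $L$ and $\to$ empty, and let $\mathfrak F$ contain all formers. Theorem 3 then shows that **in every groupoid-syntax without type equations, types form sets**. This already contains the theorem of [1] and handles general generating data.

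## 4. Universes and large eliminators

The data and laws in this section may be constructors of the syntax or may be derived from its constructors.

### 4.1 Universe systems

Let $I$ be a poset of *levels* in which any two levels with a common lower bound have a common upper bound. Suppose that for each $i\in I$ we have a former $\mathsf U_i$ without arguments and a former $\mathsf{El}_i$ with one argument $c:\mathsf{Tm}(\Gamma,\mathsf U_i)$. Put
$$\mathsf{Code}_i(\Gamma,A)=\sum_{c:\mathsf{Tm}(\Gamma,\mathsf U_i)}(\mathsf{El}_i\,c=A).$$
This is the family of Lemma 4 for $L$ empty and $\mathfrak F=\{\mathsf{El}_i\}$, so it is a rigid presheaf.

**Definition 5.** A *universe system* consists of these formers and the following data.

**Lifts.** For $i\le i'$ there is a term operation $\uparrow$ and a path
$$\lambda:\mathsf{El}_{i'}(\uparrow c)=\mathsf{El}_i\,c .$$
They induce maps $\uparrow:\mathsf{Code}_i\to\mathsf{Code}_{i'}$, sending $(c,e)$ to $(\uparrow c,\lambda\bullet e)$.

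**Codes.** Each former $F$ other than the $\mathsf{El}_i$ has:

- a decidable set $S$ of type-argument positions, the ones required to be small;
- a possibly empty poset $D$, indexing its code operations;
- monotone maps $\ell:D\to I$ and $\ell_j:D\to I$ for $j\in S$.

Let $d\in D$, and let $\xi$ be an argument list whose $j$-th type argument is $\mathsf{El}_{\ell_j(d)}\,c_j$ for each $j\in S$. There is a term $f_d$, depending on the $c_j$ and the remaining arguments, and a decoding path
$$\delta:\mathsf{El}_{\ell(d)}(f_d)=F\xi .$$
By path induction, the pairs $(f_d,\delta)$ amount to maps, for all $\xi$,
$$F_d(\xi;-):\prod_{j\in S}\mathsf{Code}_{\ell_j(d)}(a_j\xi)\to\mathsf{Code}_{\ell(d)}(F\xi).$$

We require the following.

- **(U1)** The maps $\uparrow$ are natural transformations, functorial in $i\le i'$.
- **(U2)** Each $F_d$ is natural in $\xi$, in the sense of (2).
- **(U3)** If $d\le d'$, then $\uparrow F_d(\xi;\vec c\,)=F_{d'}(\xi;\uparrow\vec c\,)$.
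- **(U4)** Given $d,d'\in D$ and levels $h_j\ge\ell_j(d),\ell_j(d')$ for $j\in S$, there is $d''\ge d,d'$ with $\ell_j(d'')\ge h_j$ for all $j\in S$.

An equality in $\mathsf{Code}_i$ consists of a term equation and a 2-path over it. The term equations in (U1)–(U3) are the usual substitution and lifting laws. Those of (U3), such as $\uparrow\pi(a,b)=\pi(\uparrow a,\uparrow b)$, are known as *full reflection* [2, 3].

Condition (U4) concerns only the indexing. It is immediate in each of the following examples.

- **Cumulative hierarchy**, as in [3]. Take $I=\mathbb N$. For Π, Σ, identity types, W-types and so on, let $S$ contain all positions, let $D=\mathbb N$, and let all level maps be the identity. For the former $\mathsf U_i$, take $D=\{h\mid h>i\}$ and $\ell(h)=h$.
- **Impredicative bottom universe.** Modify the previous example by taking $D=\mathbb N^2$ for Π, with $\ell_1,\ell_2$ the projections. Put $\ell(i,0)=0$, and $\ell(i,i')=\max(i,i')$ for $i'>0$.
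- **Non-cumulative hierarchy.** Give $I=\mathbb N$ the discrete order. Take $D=I^S$ with the projections as $\ell_j$ and any $\ell$.
- **One universe.** Let $I$ be a singleton and each $D$ a singleton or empty. Taking $S=\{2\}$ for Π gives a universe of propositions with $\mathsf{El}(\forall(A,b))=\Pi(A,\mathsf{El}\,b)$. Propositional extensionality is then a further term constructor. Taking $\mathsf U=\mathsf{Bool}$, with $\mathsf{El}\,\mathsf{true}=\top$ and $\mathsf{El}\,\mathsf{false}=\bot$, gives a universe of Booleans.

### 4.2 Large eliminators

With arbitrary term equations, $\mathsf{true}=\mathsf{false}$ may hold in some contexts, and we cannot decide in which. Call $\Gamma$ *degenerate* if, for every substitution $\Delta\to\Gamma$, the type $\mathsf{Ty}(\Delta)$ and all the types $\mathsf{Tm}(\Delta,A)$ are contractible. This is a proposition, and it is inherited along substitutions.

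**Definition 6.** A *large eliminator* is a former $K$, distinct from the $\mathsf{El}_i$ and with $D$ empty, together with finitely many *branches*. A branch consists of a type-argument position $j$, a presheaf $M$ of *matches* on the arity of $K$, and paths
$$e_m:K\xi=(a_j\xi)[\sigma_m]\qquad(m\in M(\xi)).$$
Write $r_m=(\sigma_m,e_m):K\xi\to a_j\xi$. We also allow branches with $e_m:K\xi=a_j\xi$, and then put $r_m=(\mathsf{id},e_m\bullet[\mathsf{id}]^{-1})$. We require the following.

- **(K1)** $r_m\circ Ku=a_ju\circ r_{m\cdot u}$ for all $u:\xi'\to\xi$.
- **(K2)** For any two matches of $\xi$, taken in the disjoint union of the branches, the matches are equal or the context of $\xi$ is degenerate.

Condition (K1) says that the computation rules commute with substitution. It consists of an equation between substitutions and a 2-path. Condition (K2) holds automatically in the two standard examples, whatever other term equations are present.

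**Booleans.** The former $\mathsf{If}(b,A,B)$ has the equations
$$\mathsf{If}(\mathsf{true},A,B)=A,\qquad \mathsf{If}(\mathsf{false},A,B)=B .$$
Its presheaves of matches are $(b=\mathsf{true})$ and $(b=\mathsf{false})$. Assume the term-level conditional with its computation rules.

Two matches in the same branch are equal because terms form sets. Matches in different branches give $\mathsf{true}=\mathsf{false}$ in $\Gamma$, and hence in every $\Delta\to\Gamma$. Then $\mathsf{If}$ identifies any two types over $\Delta$, and the conditional identifies any two terms of the same type. Moreover $\mathsf{Ty}(\Delta)$ contains $\mathsf{Bool}$, and transporting $\mathsf{true}$ inhabits every $\mathsf{Tm}(\Delta,A)$. So $\Gamma$ is degenerate.

**Sums.** For $s:\mathsf{Tm}(\Gamma,X+Y)$, the former $\mathsf{Case}(X,Y,s,A,B)$ computes to $A[\langle x\rangle]$ on $\mathsf{inl}\,x$ and to $B[\langle y\rangle]$ on $\mathsf{inr}\,y$. Its matches are the fibres of $\mathsf{inl}$ and $\mathsf{inr}$ over $s$. Assume the non-dependent term-level case operator with its computation rules.

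Given $x$, case analysis with branches $\mathsf q$ and $x[\mathsf p]$ is a retraction of $\mathsf{inl}$. So $\mathsf{inl}$ is injective, and likewise $\mathsf{inr}$. If $\mathsf{inl}\,x=\mathsf{inr}\,y$, case analysis with weakened branches identifies any two types and any two terms of the same type. Degeneracy follows as for Booleans, using $X$ and $x$ as inhabitants.

### 4.3 The main theorem

**Theorem 7.** *Let $G$ be a groupoid-syntax with a universe system and a family of large eliminators, either of which may be empty. Suppose that every type equation of $G$ is one of the paths $\lambda$, $\delta$ or $e_m$ above. Suppose also that one of the following holds:*

- *there are no large eliminators;*
- *$I$ is empty;*
- *$I$ is directed, meaning that it is inhabited and any two levels have an upper bound.*

*Then every $\mathsf{Ty}(\Gamma)$ is a set, $\mathsf{Con}$ is a set, and $G$ is isomorphic to the corresponding set-syntax.*

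The 2-paths in (U1)–(U3) and (K1) exist trivially when types form sets. So, given the underlying term and substitution equations and the other hypotheses, these 2-paths are **necessary and sufficient** for coherence.

## 5. Proof of Theorem 7

If there are no large eliminators, omit everything below concerning degenerate contexts, including the rule (deg).

### Step 1: the leaves

Let $L(A)$ be the quotient of $\sum_i\mathsf{Code}_i(A)$ that identifies $(i,c)$ and $(i',c')$ when there is $h\ge i,i'$ with $\uparrow c=\uparrow c'$ in $\mathsf{Code}_h(A)$.

This relation is reflexive and symmetric. For transitivity, the two witnessing levels have a common lower bound, hence a common upper bound, and (U1) applies. By (U1), $L$ is also a presheaf. Write $[c]$ for the class of $c$.

The presheaf $L$ is rigid. Indeed, if $g_*[c]=[c]$, then $g_*(\uparrow c)=\uparrow c$ in some $\mathsf{Code}_h(A)$, and $\mathsf{Code}_h$ is rigid. The lifts need not be injective for this argument.

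If $\Gamma$ is degenerate, each $\mathsf{Code}_i(\Gamma,A)$ is contractible. For directed $I$ it follows that
$$\Gamma\text{ degenerate}\ \Longrightarrow\ L(\Gamma,A)\text{ contractible}.\tag{3}$$

If $I$ is empty, instead define $L(\Gamma,A)$ to be the proposition that $\Gamma$ is degenerate. This presheaf satisfies (3). It is rigid because its total space over $\Gamma$ is a proposition.

In either case, write $\star$ for the centre in (3).

### Step 2: the rewriting system

Let $T$ be the presheaf of Lemma 4 for this $L$, where $\mathfrak F$ contains all formers except the $\mathsf{El}_i$. It becomes a rigid type algebra on setting
$$\mathsf{El}_i^T(c)=\mathsf{leaf}[(c,\mathsf{refl})].$$
This operation satisfies (2) by the definition of restriction in $\mathsf{Code}_i$.

Define $t\to t'$ by recursion on $t$. A leaf has no reducts. A node $t=F(\xi;\vec t\,)$ in context $\Gamma$ has the following reducts.

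- **(in)** If $t_j\to t_j'$, then $t$ reduces to the node with $t_j$ replaced by $t'_j$.
- **(code)** If $d\in D$ and, for all $j\in S$, $t_j=\mathsf{leaf}[c_j]$ with $c_j\in\mathsf{Code}_{\ell_j(d)}(a_j\xi)$, then $t\to\mathsf{leaf}[F_d(\xi;\vec c\,)]$.
- **(case)** If $F$ is a large eliminator and $m$ is a match of $\xi$ in a branch with position $j$, then $t\to t_j\cdot r_m$.
- **(deg)** If $\Gamma$ is degenerate, then $t\to\mathsf{leaf}(\star)$.

All reducts lie in the same set $T(F\xi)$. Rule (in) leaves $\xi$ unchanged, so it also leaves the matches unchanged.

### Step 3: stability and termination

The operations preserve $\to$ by (in). We show by induction on $t$ that $t\to t'$ implies $t\cdot f\to t'\cdot f$. By the lifting principle, assume $f=Fu$ with $u:\xi'\to\xi$. Then $t\cdot f=F(\xi';(t_j\cdot a_ju)_j)$.

- For (in), use the induction hypothesis.
- For (code), the restricted arguments in $S$ are $\mathsf{leaf}[c_j\cdot a_ju]$. So (code) applies to $t\cdot f$, and by (U2) its result is $t'\cdot f$.
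- For (case), use the match $m\cdot u$. By (K1), the result is
$$(t_j\cdot a_ju)\cdot r_{m\cdot u}=(t_j\cdot r_m)\cdot Fu=t'\cdot f .$$
- For (deg), $t\cdot f$ is a node in a degenerate context, and $\star\cdot f=\star$ by (3).

This proves (R1).

Every step strictly decreases size. For (case), this uses the fact that restriction preserves size. This proves (R2).

### Step 4: local confluence

We use induction on $t=F(\xi;\vec t\,)$, in context $\Gamma$, and consider two steps from $t$.

Suppose first that $\Gamma$ is degenerate. Every expression over $\Gamma$ is either a leaf, equal to $\mathsf{leaf}(\star)$ by (3), or a node, which reduces to $\mathsf{leaf}(\star)$. So any two reducts are joinable. This settles every pair of steps in which one is (deg).

Rules (code) and (case) cannot both apply, since a large eliminator has $D$ empty. Five cases remain.

**(in) and (in).** Steps in different arguments commute. For steps in the same argument, use the induction hypothesis.

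**(code) and (in).** Leaves do not reduce, so the inner step occurs at a position outside $S$. After that step, (code) still applies and has the same result.

**(case) and (in).** Let $j$ be the position of the match $m$. If the inner step occurs elsewhere, (case) still applies with the same result. If the inner step is $t_j\to t_j'$, both reducts reduce to $t_j'\cdot r_m$, one by (R1) and the other by (case).

**(case) and (case).** By (K2), the matches are equal or $\Gamma$ is degenerate. In the first case the reducts are equal. The second case was treated above.

**(code) and (code).** Let the steps use $(d,\vec c\,)$ and $(d',\vec c\,')$. Injectivity of $\mathsf{leaf}$ gives $[c_j]=[c_j']$ for each $j\in S$. Since $S$ is finite and the goal is a proposition, we may choose levels $h_j$ at which the lifts of $c_j$ and $c_j'$ agree.

Take $d''$ from (U4). By (U1), the lifts also agree at the levels $\ell_j(d'')$. Hence, by (U3),
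$$\uparrow F_d(\xi;\vec c\,)=F_{d''}(\xi;\uparrow\vec c\,)=F_{d''}(\xi;\uparrow\vec c\,')=\uparrow F_{d'}(\xi;\vec c\,').$$
So the two reducts are the same leaf.

This proves (R3).

### Step 5: the type equations

For a lifting equation $\lambda$, the transported left side is
$$\lambda_*\,\mathsf{leaf}[(\uparrow c,\mathsf{refl})]=\mathsf{leaf}[(\uparrow c,\lambda)]=\mathsf{leaf}[(c,\mathsf{refl})].$$
This is the right side.

For a decoding equation $\delta$, the right side is a node whose arguments in $S$ are $\mathsf{leaf}[(c_j,\mathsf{refl})]$. By (code), it reduces to
$$\mathsf{leaf}[(f_d,\delta)]=\delta_*\,\mathsf{leaf}[(f_d,\mathsf{refl})].$$
This is the transported left side.

For an eliminator equation $e_m$, the left side reduces by (case) to $t_j\cdot r_m$. By (1), transporting this along $e_m$ gives $t_j[\sigma_m]$, or $t_j$ for a branch of the second kind. This is the right side.

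Thus (R4) holds, and Theorem 3 shows that every $\mathsf{Ty}(\Gamma)$ is a set.

### Step 6: contexts and the set-syntax

Define types $\mathsf{Tel}_n$ with maps $|{-}|:\mathsf{Tel}_n\to\mathsf{Con}$ by
$$\mathsf{Tel}_0=1,\quad |{*}|=\diamond,\qquad\quad \mathsf{Tel}_{n+1}=\sum_{\tau:\mathsf{Tel}_n}\mathsf{Ty}(|\tau|),\quad |(\tau,A)|=|\tau|\triangleright A .$$
Each $\mathsf{Tel}_n$ is a set. The map $\sum_n\mathsf{Tel}_n\to\mathsf{Con}$ has a section, by HIIT induction with its fibres as the motive for $\mathsf{Con}$ and unit motives elsewhere. So $\mathsf{Con}$ is a retract of a set, hence a set.

We have now shown that $G$ is a model of the signature of the set-syntax. Motives and methods for that signature restrict to motives and methods for the signature of $G$. The additional computation rule, for set truncation, is automatic in a family of sets. So $G$ satisfies the induction principle of the set-syntax, and the two are isomorphic. ∎

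### Consequence for semantics

Under the hypotheses of Theorem 7, the ordinary set-syntax has an interpretation in every model of the groupoid-level signature. It is obtained by composing the isomorphism with the recursor of $G$.

For example, consider the standard model $\mathsf{Ty}(\Gamma)=(\Gamma\to\mathsf{Set})$ of [1]. Its operations act pointwise, so its substitution laws are reflexivities. Type equations obtained pointwise by function extensionality are natural, because function extensionality commutes with precomposition.

Thus $\mathsf{If}$ can be interpreted by case distinction into the univalent type of sets. A single universe of propositions can be interpreted by $\mathsf{hProp}$, validating propositional extensionality. If that universe is impredicative, constructing this model requires propositional resizing.

## 6. Limits of the theorem

**Proposition 8.** *In each of the following groupoid-syntaxes, some $\mathsf{Ty}(\Gamma)$ is not a set. This remains true when the pentagon, the triangles, and the 2-paths expressing naturality of all type equations are included.*

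1. *There are two universes, of levels $0<1$, with lifts satisfying (U1). A former $\mathsf B$ without arguments has natural codes $b_0$ and $b_1$. The term equation $\uparrow b_0=b_1$ of (U3) is imposed without its 2-path.*
2. *The same theory has extensional identity types in place of the equation $\uparrow b_0=b_1$. This is a hierarchy in the style of [10], without full reflection.*
3. *There are natural numbers, extensional identity types, and a recursively defined family with $R(\mathsf{zero})=\mathsf{Nat}$ and $R(\mathsf{suc}\,n)=R(n)$.*

*Proof.* We adapt the circle model used for the untruncated syntax in [1, §3]. Interpret $\mathsf{Con}$, $\mathsf{Sub}$ and $\mathsf{Tm}$ by the unit type, and $\mathsf{Ty}$ by the groupoid $S^1$. Interpret instantiation by the identity and every former by the constant $\mathsf{base}$. Interpret $[\circ]$, $[\mathsf{id}]$ and every $F[]$ by $\mathsf{refl}$.

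The pentagon, the triangles and functoriality of formers hold trivially. Both sides of each type equation above are interpreted by $\mathsf{base}$, so we may interpret the equation by any fixed loop. Every former sends all arrows to the identity, so naturality just says that this loop equals itself. Paths obtained by applying a former to a term equation are sent to $\mathsf{refl}$.

For (1), interpret the decoding path $\delta_1$ of $b_1$ by the generator $\mathsf{loop}$. Interpret all other type equations by $\mathsf{refl}$, so that (U1) holds. The syntactic loop
$$\mathsf B\overset{\delta_0^{-1}}{=}\mathsf{El}_0\,b_0\overset{\lambda^{-1}}{=}\mathsf{El}_1(\uparrow b_0)=\mathsf{El}_1\,b_1\overset{\delta_1}{=}\mathsf B$$
is sent to $\mathsf{loop}$, which differs from $\mathsf{refl}$.

For (2), equality reflection gives $\uparrow b_0=b_1$ in the context $\diamond\triangleright\mathsf{Eq}(\mathsf U_1,\uparrow b_0,b_1)$. The same loop and the same model then apply.

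For (3), work in the context $n:\mathsf{Nat},\ z:\mathsf{Eq}(\mathsf{Nat},n,\mathsf{suc}\,n)$. Equality reflection and the successor equation give a loop
$$R(n)=R(\mathsf{suc}\,n)=R(n).$$
Interpreting the successor equation by $\mathsf{loop}$ shows that this loop is nontrivial. ∎

So the 2-path in (U3) does not follow from the other laws. Moreover, no theorem allowing arbitrary term equations can cover all Tarski hierarchies or all recursive large eliminators using only the coherences for substitution.

Proposition 8 does not decide the purely intensional versions of its last two examples. Our results also keep terms and substitutions set-truncated. They therefore do not settle Kraus's conjecture on ∞-categories with families [7], and do not interpret a hierarchy as the untruncated univalent universes of the metatheory.

## References

1. T. Altenkirch, A. Kaposi, Sz. Xie. *The groupoid-syntax of type theory is a set.* CSL 2026, LIPIcs 363. arXiv:2509.14988.
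2. A. Assaf. *A calculus of constructions with explicit subtyping.* TYPES 2014.
3. T. Coquand, R. Sterbac. *From Tarski to Russell: bridging explicit and implicit presentations of type theory.* arXiv:2611.37388, 2026.
4. P.-L. Curien. *Substitution up to isomorphism.* Fundamenta Informaticae 19, 1993.
5. M. Hofmann. *On the interpretation of type theory in locally cartesian closed categories.* CSL 1994.
6. A. Kaposi, A. Kovács. *Signatures and induction principles for higher inductive-inductive types.* Logical Methods in Computer Science 16(1), 2020.
7. N. Kraus. *Internal ∞-categorical models of dependent type theory: towards 2LTT eating HoTT.* LICS 2021.
8. N. Kraus, J. von Raumer. *A rewriting coherence theorem with applications in homotopy type theory.* arXiv:2107.01594.
9. P. L. Lumsdaine, M. A. Warren. *The local universes model: an overlooked coherence construction for dependent type theories.* ACM Transactions on Computational Logic 16(3), 2015.
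10. P. Martin-Löf. *Intuitionistic Type Theory.* Bibliopolis, 1984.
11. N. Najmaei, N. van der Weide. *A general construction of strict models in HoTT.* arXiv:2610.28370, 2026.
12. M. H. A. Newman. *On theories with a combinatorial definition of "equivalence".* Annals of Mathematics 43, 1942.
13. H. K. Nguyen, T. Uemura. *∞-type theories.* arXiv:2205.00798.
14. M. Petrowitsch. *Homotopy type theory as the internal language of elementary ∞-toposes.* arXiv:2612.10708, 2026.
15. M. Shulman. *All (∞,1)-toposes have strict univalent universes.* arXiv:1904.07004.
16. C. Squier, F. Otto, Y. Kobayashi. *A finiteness condition for rewriting systems.* Theoretical Computer Science 131, 1994.
17. R. Sterbac, J. Sterling. *Fuss-free cumulative universes: theory and practice.* arXiv:2607.11329, 2026.
18. T. Uemura. *Normalization and coherence for ∞-type theories.* arXiv:2212.11764.
19. The Univalent Foundations Program. *Homotopy Type Theory: Univalent Foundations of Mathematics.* 2013.
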